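\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\andim}{\operatorname{dim_{AN}}}
\def\lasdim{\mathop{\rm \ell\hbox{-}asdim}\nolimits}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}
\title[Graph-manifolds of arbitrary dimension]{Linearly-controlled asymptotic dimension of graph-manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\lasdim\pi_1(M)=n$ for every closed $n$-dimensional graph-manifold $M$, with no restriction on the gluing maps. The main tool is a sharp combination theorem for trees of spaces whose walls are affine spaces, possibly exponentially distorted. We also show that the Bell--Dranishnikov theorem on graphs of groups has no general linearly-controlled analogue.
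\end{abstract}
\maketitle

\section{Introduction}

Bell and Dranishnikov \cite{BD} proved that finite asymptotic dimension passes from the vertex groups of a finite graph of groups to its fundamental group. Smirnov \cite{Sm1} raised the same question for the linearly-controlled asymptotic dimension, and obtained the bound $\lasdim\pi_1(M)\le7$ for $3$-dimensional graph-manifolds. Hume and Sisto \cite{HS} found the exact value $3$. Mackay and Sisto \cite{MS} obtained the bound $8$ for all closed $3$-manifolds.

Graph-manifolds of dimension $n\ge4$ were introduced by Buyalo and Kobel'skii \cite{BK} and, with higher-dimensional bases, by Frigerio, Lafont and Sisto \cite{FLS}. Smirnov proved that $\lasdim\pi_1(M)=n$ when the bases are surfaces and either the gluings permute the circle factors \cite{Sm2}, or $n=4$ and $M$ has type at most two \cite{Sm3}. These sharp results come from embeddings into products of trees. For general gluings the lifts of the tori may be exponentially distorted, and to our knowledge even the finiteness of the dimension was not known. We settle the general case (see Definition~\ref{d:gm}).

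\begin{thm}\label{t:main}
Every closed $n$-dimensional graph-manifold $M$ satisfies $\lasdim\pi_1(M)=n$.
\end{thm}

\begin{cor}\label{c:an}
Let $d$ be a Riemannian distance on $\widetilde M$ lifted from $M$. Then the Assouad--Nagata dimension of $(\widetilde M,d)$ is $n$. For all sufficiently small $p>0$, the space $(\widetilde M,d^p)$ has a bi-Lipschitz embedding into a product of $n+1$ metric trees.
\end{cor}

We derive Theorem~\ref{t:main} from the following linear counterpart of Dranishnikov's estimate $\asdim A*_CB\le\max\{\asdim A,\asdim B,\asdim C+1\}$ \cite{Dr1}. It assumes nothing about curvature or distortion. The terms are explained in Definition~\ref{d:split}.

\begin{thm}\label{t:comb}
Suppose that a proper geodesic space $X$ has an affine splitting whose walls have dimension at most $n-1$ and whose blocks, with the metric induced from $X$, have $\lasdim\le n$ uniformly. Then $\lasdim X\le n$.
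\end{thm}

\begin{cor}\label{c:ab}
Let $G$ be the fundamental group of a finite graph of free abelian groups, with vertex groups of rank at most $n$ and edge groups of rank at most $n-1$. Then $\lasdim G\le n$.
\end{cor}

Finally, the general question has a negative answer, and the affine hypothesis cannot be omitted.

\begin{thm}\label{t:ex}
{\rm(a)} There is an amalgam of two finitely generated groups with $\lasdim=1$ that has $\lasdim=\infty$.

{\rm(b)} There is a proper geodesic space of infinite asymptotic dimension with a splitting whose walls and blocks, in the induced metric, have $\lasdim\le0$ and $\lasdim\le1$ uniformly, respectively.
\end{thm}

\section{Preliminaries}

We write $N_r(Y)$ for the union of the closed $r$-balls centered in $Y$. The letter $C$ denotes positive constants that may change from line to line. They depend only on the space under consideration and its splitting, unless further parameters are displayed.

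We describe coverings by colorings. Let $G$ be a graph whose vertices are points of a metric space $X$. The \emph{length} of an edge is the distance between its ends. The \emph{mesh} of a vertex coloring of $G$ is the supremum of the diameters in $X$ of its monochromatic connected subgraphs. For $Y\subset X$, let $Y[r]$ be the graph on $Y$ joining points at distance at most $r$.

\begin{dfn}
A family of metric spaces has $\lasdim\le n$ \emph{uniformly} if there is $C$ such that, for each member $Y$ and each $r\ge1$, the graph $Y[r]$ has an $(n+1)$-coloring of mesh at most $Cr$.
\end{dfn}

For a single space this is the usual definition of $\lasdim$, which is a quasi-isometry invariant. If $Y$ belongs to such a family, every graph in $N_r(Y)$ with edges of length at most $r$ also has an $(n+1)$-coloring of mesh at most $Cr$: pull back a coloring of $Y[3r]$.

The next lemma is the standard argument behind the union theorems.

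\begin{lem}\label{l:union}
Let $G$ have vertex set $V_1\sqcup V_2$ and edges of length at most $R$. Suppose that the subgraph on $V_1$ is colored with mesh at most $\Delta_1$. Call $x,y\in V_2$ \emph{linked} if they are joined by a path whose interior vertices, if any, lie in $V_1$ and have one color. Such a path has diameter at most $\Delta_1+2R$. If the graph of linked pairs is colored with mesh at most $\Delta_2$, then the combined coloring of $G$ has mesh at most $\Delta_2+2\Delta_1+2R$.
\end{lem}

\begin{proof}
If a monochromatic component meets $V_2$, its part in $V_2$ is connected by links, and its other vertices lie within $\Delta_1+R$ of that part.
\end{proof}

\begin{lem}\label{l:convex}
Let $d$ be a metric on $\R^j$ such that $d(z,z+\lambda(y-x))\le c(d(x,y)+1)$ for all $x,y,z$ and all $\lambda\in[0,1]$. Then $\lasdim(\R^j,d)\le j$, with a constant depending only on $c$ and $j$.
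\end{lem}

\begin{proof}
Let $r\ge1$, and let $B$ be the convex hull of $\{y-x\mid d(x,y)\le r\}$. By Carath\'eodory's theorem, $d(z,z+u)\le2c(j+1)r$ for $u\in B$. The gauge of $B$ is a seminorm on the span of $B$, and each edge of $\R^j[r]$ lies in a coset of this span. By John's theorem, normed spaces of dimension at most $j$ have $\lasdim\le j$ uniformly. It remains to color each coset at scale $1$ of the seminorm.
\end{proof}

We also use the Hurewicz theorem of Brodskiy, Dydak, Levin and Mitra \cite[\S4]{BDLM}.

\begin{lem}\label{l:hur}
Let $f\colon X\to X'$ satisfy $d(f(x),f(y))\le C(d(x,y)+1)$. Suppose that, for all large $R$ and all $A\subset X$ with $\diam f(A)\le R$, the graph $A[R]$ has a $(j+1)$-coloring of mesh at most $CR$. Then $\lasdim X\le\lasdim X'+j$.
\end{lem}

\begin{dfn}\label{d:split}
A \emph{splitting} of a proper geodesic space $X$ over a tree $T$ is a covering by closed \emph{blocks} $X_t$, indexed by the vertices of $T$, with two properties. For each edge $e=tt'$ the \emph{wall} $W_e=X_t\cap X_{t'}$ is nonempty. Every path from $X_t$ to $X_u$ meets the walls of all edges between $t$ and $u$.

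The splitting is \emph{affine} if each wall is identified homeomorphically with a finite-dimensional real affine space, and there is $c$ such that
\begin{equation}\tag{A}
d\bigl(x_1+\lambda(x_2-x_3),\,y_1+\lambda(y_2-y_3)\bigr)\le c\bigl(\max_i d(x_i,y_i)+1\bigr)
\end{equation}
for any walls $W,W'$ (possibly equal), any $x_i\in W$, $y_i\in W'$, and any $\lambda\in[0,1]$.
\end{dfn}

We often use (A) in iterated form: if $d(x_i,y_i)\le\rho$ for $i=0,\dots,q$, where $\rho\ge1$, and if $\sum a_i=1$ and $|a_i|\le L$, then
\[
d\Bigl(\sum a_ix_i,\sum a_iy_i\Bigr)\le C(q,L)\rho.
\]
In particular, such combinations of points of $W\cap N_\rho(W')$ lie within $C(q,L)\rho$ of $W'$. Taking $W=W'$ in (A) shows that the walls satisfy the hypothesis of Lemma~\ref{l:convex} uniformly.

\begin{dfn}\label{d:gm}
Consider products $N\times T^{n-m}$, where $2\le m\le n$ and $N$ is obtained by truncating the cusps of a complete noncompact hyperbolic $m$-manifold of finite volume with toric cusps. A \emph{closed $n$-dimensional graph-manifold} is a manifold finitely covered by a closed connected manifold that is glued from finitely many such products by diffeomorphisms of their boundary tori.
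\end{dfn}

The number $m$ may vary from one product to another, and no condition is imposed on the fibers. Thus the definition includes the closed manifolds of \cite{BK,FLS,Sm1}.

\section{Graph-manifold model}

\subsection{Description of the model}
Pass to the finite cover in Definition~\ref{d:gm} and replace the gluing maps by homotopic affine maps. This does not change the quasi-isometry type of the fundamental group. Give each product its product metric, with flat fiber. At each gluing torus insert a collar $T^{n-1}\times[0,1]$ with a metric $g_t+dt^2$ interpolating between the two flat metrics. The universal cover $(X,d)$ of the resulting aspherical manifold is the \emph{model}. It is quasi-isometric to $\pi_1(M)$.

The lifts of the products are called \emph{chambers}. A chamber has the form $Y=\Omega\times F$, where $F=\R^{n-m}$ and $\Omega$ is $\HH^m$ with the interiors of a family of closed horoballs $H$ removed. We truncate so that these horoballs are at least $2$ apart. The sets $E=\partial H\times F$ are the \emph{faces} of $Y$.

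The lifts of the middle tori of the collars are the walls of a splitting of $X$ over the Bass--Serre tree. Distinct walls are at least $1$ apart. Each block is a chamber with half-collars attached, and its walls are identified affinely with the faces by moving points a distance at most $1/2$.

The real first homology of a collar acts simply transitively on each face over that collar. For a face $E$ we denote this vector space by $V_E$, and we write its elements as $(h,f)\in\R^{m-1}\oplus F$. There are only finitely many such spaces, one for each collar. Fix a norm on each.

\subsection{A bounded cocycle}
We use the construction of Barge and Ghys \cite{BG}. Write $|xy|$ for the distance and $[x,y]$ for the geodesic in $\HH^m$. For each horoball $H$, take upper half-space coordinates $(w,t)$ with $H=\{t\ge1\}$, and put $H^+=\{t\ge1/2\}$. The sets $H^+$ are disjoint. Note that $w$ varies by at most $2$ along a geodesic segment that avoids the interior of $H$.

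Fix a smooth function $0\le\chi\le1$ which is $0$ for $t\le1/2$ and $1$ for $t\ge1$. Put
\[
c_H(x,y)=\int_{[x,y]}\chi(t)\,dw\in\R^{m-1}.
\]
If $x,y\in\partial H$, then $c_H(x,y)=y-x$ and all other $c_{H'}(x,y)$ vanish. For $x,y,z\in\Omega$ we have
\begin{equation}\label{e:coc}
\sum_H|c_H(x,y)|\le|xy|e^{|xy|},\qquad
\sum_H|c_H(x,y)+c_H(y,z)+c_H(z,x)|\le C.
\end{equation}
The first inequality holds because $t\le e^{|xy|}$ on $[x,y]$. The second follows from Stokes' theorem: the forms $\chi'(t)\,dt\wedge dw$ are uniformly bounded and have disjoint supports, and a geodesic triangle has area at most $\pi$.

\subsection{The metric on the walls}
Consider families of nonnegative functions $\nu=\nu_E$, one on each of the spaces $V_E$, such that
\begin{enumerate}
\item[(i)] $\nu(-u)=\nu(u)\le\|u\|$ and $\nu(u+u')\le\nu(u)+\nu(u')$;
\item[(ii)] $\nu_E(f)\le\nu_{E'}(f)+1$ whenever $E,E'$ are faces of a chamber $\Omega\times F$ and $f\in F$.
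\end{enumerate}
The pointwise supremum of all such families is again one, and from now on $\nu$ denotes this largest family. The families $\nu(\lambda u)$ for $\lambda\in[0,1]$, and $\eta\log(1+\|u\|)$ for small $\eta>0$, also satisfy (i) and (ii). Hence
\begin{equation}\label{e:nu}
\nu(\lambda u)\le\nu(u)\quad(0\le\lambda\le1),\qquad \log(1+\|u\|)\le C\nu(u).
\end{equation}

A \emph{broken path} in a chamber is a finite concatenation of arcs and \emph{jumps}. A jump goes from a point $x$ of a face to a point $x+u$ of the same face, and we refer to it by its vector $u$.

\begin{lem}\label{l:loop}
Let $E\ne E'$ be faces of a chamber. Suppose that a closed broken path consists of arcs of total length $\ell$, jumps $u_1,\dots,u_k$, and two further jumps, $u$ in $E$ and $u'$ in $E'$. Either of the last two may be absent and is then taken to be $0$. Then there is $f\in F$ such that
\[
\nu_E(u-f)+\nu_{E'}(u'+f)\le\sum_i\nu(u_i)+C(\ell+k+1).
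\]
\end{lem}

\begin{proof}
For a face $U$, let $(h_U,f_U)$ be the sum of all jumps in $U$, and let $J_U$ be the sum of those among $u_1,\dots,u_k$. Project the path to $\Omega$, divide its arcs into pieces of length at most $1$, and cone the resulting polygon to one vertex. Then \eqref{e:coc} gives $\sum_U|h_U|\le C(\ell+k+1)$. Projection to $F$ shows that $g=\sum_Uf_U$ has length at most $\ell$.

Take $f=f_E$. Then
\[
u-f=h_E-J_E,\qquad u'+f=h_{E'}-J_{E'}+g-\sum_{U\ne E,E'}f_U.
\]
The last sum has at most $k$ nonzero terms. For each of them, (ii) gives $\nu_{E'}(f_U)\le\nu_U(J_U)+C|h_U|+1$. Subadditivity finishes the proof.
\end{proof}

The coefficient $1$ in front of $\sum\nu(u_i)$ allows us to iterate this lemma to any depth.

\begin{lem}\label{l:nu}
If $x,y$ lie in one face, then
\[
d(x,y)\le C\nu(y-x),\qquad \nu(y-x)\le C(d(x,y)+1).
\]
Any two points $x,y$ of a chamber are joined in it by a broken path with $\ell+k+\sum\nu(u_i)\le Cd(x,y)$.
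\end{lem}

\begin{proof}
Let $\delta(u)$ be the supremum of $d(x,x+u)$ over all points $x$ of all faces over a given collar. This function is symmetric, subadditive, and at most $C\|u\|$. Translations by $F$ are isometries of a chamber. Moreover, every point of a chamber is at bounded distance from a face over any prescribed boundary torus of the corresponding product. Therefore $\delta_E(f)\le\delta_{E'}(f)+C$. So $\delta/C$ satisfies (i) and (ii), which gives $\delta\le C\nu$.

Call a path \emph{standard} if it consists of arcs in chambers and segments $\{z\}\times[0,1]$ crossing collars. Points $x,y$ of chambers are joined by a standard path of length at most $Cd(x,y)$.

Consider a standard path of length $L$ with both ends in a chamber $Y$. It consists of arcs in $Y$, of total length $\ell$, and of $k$ excursions. The $i$th excursion crosses a collar, follows a standard path of length $L_i$ with both ends in the opposite face, and crosses back. Thus $L=\ell+\sum(L_i+2)$. Replace the excursions by jumps $u_i$.

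Suppose that the ends $x,y$ lie in one face. Close the path by a jump. Lemma~\ref{l:loop} with $u'=0$, together with (ii), gives
\[
\nu(y-x)\le\sum\nu(u_i)+C_1(\ell+k+1)
\]
for a fixed constant $C_1$. By induction on the number of crossings, $\nu(y-x)\le C_1(L+1)$. Indeed, the induction hypothesis bounds the right side by $C_1(\sum(L_i+1)+\ell+k+1)=C_1(L+1)$. This proves the second inequality. Applying it to each excursion proves the last assertion.
\end{proof}

\begin{prop}\label{p:affine}
The splitting of the model is affine.
\end{prop}

\begin{proof}
We first check (A) for faces $E,E'$ of one chamber. Put $\rho=\max d(x_i,y_i)+1$. For $E=E'$, the assertion follows from Lemma~\ref{l:nu} and \eqref{e:nu}.

Let $E\ne E'$, and let $\gamma_i$ be a broken path from $x_i$ to $y_i$ given by Lemma~\ref{l:nu}. Close up $\gamma_2$ and the reverse of $\gamma_3$ by two jumps. Lemma~\ref{l:loop} gives $f\in F$ with
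\[
\nu(x_2-x_3-f)+\nu(y_2-y_3-f)\le C\rho.
\]
By \eqref{e:nu}, the two points in (A) lie within $C\rho$ of $x_1+\lambda f$ and $y_1+\lambda f$, respectively. The latter points are joined by the translate of $\gamma_1$ by $\lambda f$. So they are at most $C\rho$ apart, by Lemma~\ref{l:nu}.

This proves (A) for walls of one block. For arbitrary distinct walls, let $W=W_0,\dots,W_l=W'$ be the sequence of walls between them. Then $l\le\rho$. A geodesic from $x_i$ to $y_i$ meets these walls in order. Apply the case already proved to consecutive intersection points and add the estimates. The result is at most $C(\sum_i d(x_i,y_i)+l)\le C\rho$.
\end{proof}

\section{Coverings of a block}

Paths through other chambers shorten distances in a chamber, so its induced metric is not the product metric. We first describe the resulting metric on the base $\Omega$. We then cover its annuli by projecting towards a base point, in the spirit of \cite{Os}.

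\begin{prop}\label{p:block}
Every chamber $Y=\Omega\times F$ satisfies $\lasdim(Y,d)\le n$.
\end{prop}

\subsection{The metric on the base}
For the face over $H$ put $\bar\nu_H(h)=\inf_{f\in F}\nu(h,f)$. This function is symmetric, subadditive, and at most $C|h|$. It does not increase when $h$ is multiplied by $\lambda\in[0,1]$. Define a continuous symmetric function on $\Omega\times\Omega$ by
\[
D(x,y)=|xy|+\sum_H\bar\nu_H(c_H(x,y)).
\]
By \eqref{e:coc}, $D(x,y)$ is bounded in terms of $|xy|$, and $D$ satisfies the triangle inequality up to an additive constant. Adding a constant to $D$ off the diagonal makes it a metric; we suppress this bounded change. Lemma~\ref{l:convex} shows that the spaces $(\partial H,D)$ have $\lasdim\le m-1$ uniformly.

\begin{lem}\label{l:add}
If $x,y,z\in\Omega$ and $z$ is within hyperbolic distance $r$ of $[x,y]$, then $D(x,y)\ge D(x,z)+D(z,y)-C(r)$.
\end{lem}

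\begin{proof}
A point of $[x,y]$ at depth at most $r$ in a horoball $H$ is within $r+1$ of $[x,y]\cap\partial H$. So we may assume that $z\in[x,y]\cap\Omega$. Then $c_H(x,y)=c_H(x,z)+c_H(z,y)$.

If $z\notin H^+$, one summand vanishes, because $H^+$ is convex. There is at most one $H$ with $z\in H^+$. For this $H$, one of the two segments avoids the interior of $H$, so one summand has length at most $2$.
\end{proof}

Fix $o\in\Omega$ and put $\varphi(z)=D(o,z)$.

\begin{lem}\label{l:level}
Give $Z=\{z\in\Omega\mid b\le\varphi(z)\le b+L\}$ the hyperbolic metric. Then $Z[r]$ has an $m$-coloring of mesh at most $C(L,r)$, independently of $b$.
\end{lem}

\begin{proof}
Put $e(z)=e^{-|oz|}$. Let $\angle(z,z')$ be the angle at $o$, where $o$ itself is assigned any direction. Hyperbolic trigonometry shows that $|zz'|\le r$ implies $\angle(z,z')\le C(r)e(z)$.

Conversely, if $\angle(z,z')\le Ke(z)$, then the point nearer to $o$ is within $C(K)$ of the geodesic from $o$ to the other point. Lemma~\ref{l:add} gives
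\begin{equation}\label{e:angle}
\angle(z,z')\le Ke(z)\ \Longrightarrow\ |zz'|\le\psi(K):=L+C(K)\qquad(z,z'\in Z).
\end{equation}
Choose $K$ large, put $K'=Ke^{\psi(K)}$, and define
\[
\delta(z)=\inf_{z'\in Z}\bigl(K'e(z')+\angle(z,z')\bigr).
\]
The function $\delta$ is $1$-Lipschitz for the angle, and \eqref{e:angle} gives $Ke(z)\le\delta(z)\le K'e(z)$. Each edge of $Z[r]$ at $z$ subtends an angle at most $\eta\delta(z)$, where $\eta=C(r)/K$ is as small as we wish.

Let $Z_i=\{2^i\le\delta<2^{i+1}\}$. The angle between $Z_i$ and $Z_j$ is at least $2^{i-1}$ when $|i-j|\ge2$. In particular, no edge joins distinct odd sets $Z_i$.

The sphere $S^{m-1}$ has Assouad--Nagata dimension $m-1$. We can therefore color each odd $Z_i$ with $m$ colors and angular mesh at most $C\eta2^i$, where $C$ is independent of $\eta$. A linking path starting in an even $Z_i$ has angular diameter at most $C\eta2^i$, so for small $\eta$ it ends in $Z_i$. Color $Z_i$ at this larger angular scale. As in Lemma~\ref{l:union}, the monochromatic component of $z$ now has angular diameter at most $C\eta\delta(z)$. Apply \eqref{e:angle} once more.
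\end{proof}

\subsection{Coverings of annuli}

\begin{lem}\label{l:base}
We have $\lasdim(\Omega,D)\le m$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:hur} to $\varphi\colon\Omega\to\R$. It suffices to find, for large $R$ and $A=\{a\le\varphi\le a+R\}$, an $m$-coloring of $A[R]$ of mesh at most $CR$. Put $b=a-4R$. We may assume that $b>0$, since otherwise $\diam A\le CR$.

Let $\Lambda_0=\{z\in\Omega\mid\varphi(z)\le b\}$, let $\Hc$ be the finite set of horoballs meeting $\Lambda_0$, and put $\Lambda=\Lambda_0\cup\bigcup_{H\in\Hc}H$. If $z\in\Lambda_0$, then Lemma~\ref{l:add} shows that $[o,z]$ lies in $\Lambda$, apart from a final segment of bounded length. Since horoballs are convex, the compact set $\Lambda$ is quasiconvex in $\HH^m$, with a uniform constant.

Let $\pi(x)$ be a hyperbolically nearest point of $\Lambda$ to $x\in A$. The standard properties of projections to quasiconvex sets give a constant $r_0$ such that $[o,x]$ passes within $r_0$ of $\pi(x)$. Moreover, if $|\pi(x)\pi(y)|>r_0$, then $[x,y]$ passes within $r_0$ of both projections.

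The point $\pi(x)$ lies in
\[
\Pi=\{z\in\Lambda\cap\Omega\mid\varphi(z)\ge b\},
\]
because all other points of $\Lambda$ are interior to $\Lambda$ and do not belong to $A$. By Lemma~\ref{l:add},
\begin{gather}
\bigl|D(x,\pi(x))-\varphi(x)+\varphi(\pi(x))\bigr|\le C,\label{e:p1}\\
|\pi(x)\pi(y)|>r_0\ \Longrightarrow\ D(x,\pi(x)),\,D(\pi(x),\pi(y))\le D(x,y)+C.\label{e:p2}
\end{gather}
In particular, $D(x,\pi(x))\le6R$.

We claim that for distinct $H,H'\in\Hc$ and $z\in\partial H$, $z'\in\partial H'$,
\begin{equation}\label{e:sep}
D(z,z')\ge\min\{\varphi(z),\varphi(z')\}-b-C.
\end{equation}
Assume that $H'$ is no farther from $o$ than $H$ is. Use coordinates with $H=\{t\ge1\}$ and $w(o)=0$, and put $u=(0,1)$. The horoball $H'$ and the hyperbolic ball of radius $|ou|$ about $o$ are intersecting Euclidean balls of diameter at most $1$. Hence $|w(z')|\le2$, and $[z',z]$ passes within $4$ of $u$. So does the geodesic from $o$ to a point of $H\cap\Lambda_0$. Lemma~\ref{l:add} gives $\varphi(u)\le b+C$ and $D(z',z)\ge D(u,z)-C$. These imply \eqref{e:sep}.

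Now consider $\Pi[r_0]$, formed with the hyperbolic metric. Points of $\Pi$ with $\varphi>b$ lie on the boundaries of horoballs in $\Hc$. By \eqref{e:sep}, there is a constant $L$ such that each edge in $\Pi\cap\{\varphi>b+L\}$ stays on one horosphere. There it has bounded Euclidean length. So this subgraph has an $m$-coloring of bounded mesh. Lemmas~\ref{l:union} and~\ref{l:level} extend it to an $m$-coloring of $\Pi[r_0]$ of mesh at most $C$.

Let $A_1=\{x\in A\mid\varphi(\pi(x))<b+2R\}$ and $A_2=A\setminus A_1$. For $x\in A_1$, \eqref{e:p1} gives $D(x,\pi(x))\ge2R-C$. By \eqref{e:p2}, every neighbor $y$ of $x$ in $A[R]$ then has $|\pi(x)\pi(y)|\le r_0$. Pull the coloring of $\Pi$ back to $A_1$. Its mesh is at most $CR$.

If $x,y\in A_2$ are linked, then $D(\pi(x),\pi(y))\le R+C$. For a single edge this follows from \eqref{e:p2}; for a longer linking path the projections are at bounded hyperbolic distance. By \eqref{e:sep}, the projections lie on the same horosphere. Thus each component of the graph of links lies within $6R$ of one horosphere and has edges of length at most $CR$. It has an $m$-coloring of mesh at most $CR$, and Lemma~\ref{l:union} finishes the proof.
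\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
A jump $(h,f)$ projects to a pair of points at $D$-distance at most $2\log(1+|h|)+\bar\nu_H(h)\le C\nu(h,f)$, by \eqref{e:nu}. Lemma~\ref{l:nu} therefore shows that the projection $(Y,d)\to(\Omega,D)$ is coarsely Lipschitz.

Conversely, let $\omega,\omega'\in\Omega$. Follow $[\omega,\omega']$, replacing each passage through a horoball $H$ by a jump. There are at most $|\omega\omega'|+1$ jumps, and the horizontal part $h$ of each differs from $c_H(\omega,\omega')$ by at most $4$. Choose its fiber part $f$ so that $\nu(h,f)\le\bar\nu_H(h)+1$. We see that every point over $\omega$ is within $C(D(\omega,\omega')+1)$ of a point over $\omega'$.

Hence a set whose projection has diameter at most $R\ge1$ lies within $CR$ of one fiber $\{\omega\}\times F$, and we may take $\omega\in\partial\Omega$. These fibers have $\lasdim\le n-m$ uniformly, by \eqref{e:nu} and Lemmas~\ref{l:convex} and~\ref{l:nu}. Lemmas~\ref{l:hur} and~\ref{l:base} give the result.
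\end{proof}

\section{Coverings of a tree of spaces}

In this section $X$ is any space satisfying the hypotheses of Theorem~\ref{t:comb}. Colorings use the colors $0,\dots,n$ unless stated otherwise.

The difficulty is that a ball of radius $R$ may meet a long sequence of nested walls. Bonamy et al.\ \cite{B+} treat tree decompositions with separators of bounded size by induction on that size. We use instead an approximate linear rank of the separators.

\subsection{Systems and cuts}
We may assume that $T$ has an edge. Choose a root, and write $s\preceq t$ if $s$ lies between the root and $t$. Let $W_t$ be the wall between $t$ and its parent; for the root, take any wall of its block. Then
\begin{equation}\label{e:order}
d(x,W_s)\le d(x,W_o)\qquad(o\preceq s\preceq t,\ x\in W_t).
\end{equation}
A set $\Theta$ of vertices of $T$ with a least element is itself a rooted tree under $\preceq$. We write $t^-$ for the predecessor of $t$ in $\Theta$.

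\begin{dfn}
Let $R\ge1$. An \emph{$R$-system} over $\Theta$ is a graph $G$ in $X$ with edges of length at most $R$, together with vertex sets $G_t\subset N_R(X_t)$, $t\in\Theta$, called \emph{bags}. The ends of each edge must lie in a common bag. For each vertex $x$, the set $\{t\mid x\in G_t\}$ must be a nonempty subtree of $\Theta$. The \emph{separators} are $A_t=G_t\cap G_{t^-}$, with $A_t=\emptyset$ at the root.
\end{dfn}

The definition of a splitting gives $A_t\subset N_R(W_t)$. The bags meeting a connected subgraph form a subtree, and the subgraph meets $A_t$ for every element $t$ of this subtree except the least one. Systems can be restricted to induced subgraphs and to subtrees.

For $\rho\ge R$, define $G^\rho$ by joining two vertices whenever they lie in a connected subgraph of $G$ of diameter at most $\rho$. Its bag at $t$ consists of $G_t$ and all its neighbors in $G^\rho$. By the preceding observation, $G^\rho$ is a $2\rho$-system whose bags and separators lie in the $\rho$-neighborhoods of those of $G$.

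Let $\Sigma\subset\Theta$ contain the root. For $s\in\Sigma$, let $\Theta_s$ be the subtree of those $t$ for which $s$ is the last element of $\Sigma$ with $s\preceq t$. The collars in the next proof play the role of the separating sets in Dranishnikov's partition theorem \cite{Dr1}.

\begin{lem}\label{l:cut}
There is a constant $\kappa\ge1$ with the following property. Let $G$ be an $R$-system, let $\Sigma$ be as above, and put $\rho=\kappa R$. Then there is a $3\rho$-system $G'$ over $\Sigma$ with $G'_s\subset N_{2\rho}(A_s)$ such that, if $G'$ and all restrictions $G^\rho|\Theta_s$ have colorings of mesh at most $\Delta$, then $G$ has a coloring of mesh at most $\Delta+2\rho$.
\end{lem}

\begin{proof}
The sets $P_s=\bigcup_{t\in\Theta_s}G_t$ satisfy the combinatorial conditions for bags over $\Sigma$, and their separators are the sets $A_s$. Let $\tau(x)$ be the least $s$ with $x\in P_s$. Write $\dist$ for combinatorial distance in $G$, and put
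\[
U_s=\{x\in P_s\mid\dist(x,A_s)>2n+3\},\qquad
E_s=\{x\mid1\le\dist(x,U_s)\le n+1\}.
\]
A path from $U_s$ to $U_{s'}$, where $s\ne s'$, meets $A_s$ or $A_{s'}$. Hence the sets $U_s\cup E_s$ are pairwise disjoint and nonadjacent. Also,
\begin{equation}\label{e:out}
\dist(x,A_{\tau(x)})\le2n+3\qquad\text{for }x\notin\textstyle\bigcup U_s.
\end{equation}

For $x\in E_s$, a shortest path to $U_s$ avoids $A_s$, so $\tau(x)\succeq s$. If $\tau(x)=s$, then $x\in N_{CR}(W_s)$. Otherwise $\tau(x)\succeq s'$ for a unique successor $s'$ of $s$ in $\Sigma$. The path then meets $A_{s'}$, so $x\in N_{CR}(W_{s'})$. Adjacent vertices of this second kind have comparable values of $\tau$, and therefore the same $s'$.

The walls have $\lasdim\le n-1$ uniformly. Apply Lemma~\ref{l:union}, coloring the vertices of the second kind first. We obtain a coloring $\gamma\colon E_s\to\{1,\dots,n\}$ of mesh at most $C_2R$, for a fixed constant $C_2$. Put $\kappa=\max\{C_2+2,2n+3\}$.

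For $i=0,\dots,n$, recolor the layer $\dist(x,U_s)=i+1$ by $\gamma(x)-1$ if $\gamma(x)\le i$, and by $\gamma(x)$ otherwise. This layer now omits the color $i$. Adjacent vertices with the same new color had the same old color, so the mesh has not increased.

We apply Lemma~\ref{l:union} with $V_1=\bigcup E_s$. Linking paths have diameter at most $\rho$, and no monochromatic path crosses all layers. Thus a vertex of $U_s$ is linked only to vertices of $U_s$, and these links are edges of $G^\rho|\Theta_s$.

Let $G'$ be the graph of links on the remaining vertices. Put $x$ in $G'_s$ if $s\preceq\tau(x)$ and $x\in N_{2\rho}(A_u)$ for all $u\in\Sigma$ with $s\preceq u\preceq\tau(x)$. By \eqref{e:out}, the bags containing $x$ form a nonempty path.

Given a linking path between $x,y\in G'$, let $s$ be least such that $P_s$ meets it. The path avoids all $U_u$, so by \eqref{e:out} it meets $N_\rho(A_s)$. It also meets $A_u$ whenever $s\prec u\preceq\tau(x)$, and similarly for $y$. Hence $x,y\in G'_s$, and $G'$ is the required system.
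\end{proof}

From now on $\rho=\kappa R$. If $s$ is the predecessor of $t$ in $\Sigma$, the separator of $G'$ at $t$ satisfies
\begin{equation}\label{e:adh}
A'_t\subset N_{2\rho}(A_{s,t}),\qquad\text{where }A_{s,t}=A_t\cap N_{5\rho}(W_s).
\end{equation}

\begin{lem}\label{l:greedy}
One can choose $\Sigma$ so that $A_{s,t}\ne\emptyset$ for all $s\in\Sigma$ and $t\in\Theta_s\setminus\{s\}$, and so that $G'$ has a coloring of mesh at most $CR$.
\end{lem}

\begin{proof}
Proceed away from the root. Put $t$ in $\Sigma$ exactly when $A_{s,t}=\emptyset$, where $s$ is its last previously chosen ancestor. By \eqref{e:adh}, all separators of $G'$ are empty. So each component of $G'$ lies within $3\rho$ of one wall.
\end{proof}

\subsection{Rank of a system}
An $R$-system is \emph{pointed} if we are given a vertex $o$ of $T$ with $o\preceq t$ for all $t\in\Theta$, and points $p_t\in W_t\cap N_R(W_o)$. For $x\in X$, choose a nearest point $x^t\in W_t$ and put $v_t(x)=x^t-p_t$.

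An \emph{$r$-relation} at $t$ among points $x_0,\dots,x_j$ is a real vector $(a_i)$ with
\[
\max_i|a_i|=1,\qquad d\Bigl(p_t+\sum a_iv_t(x_i),W_o\Bigr)\le r.
\]
Put $\varepsilon=1/(100n)$. We distinguish three types of pointed $R$-systems, by the following conditions for all $t$.
\begin{enumerate}
\item[($\mathrm I_j$)] Any $x_0,\dots,x_j\in A_t$ have an $R$-relation at $t$.
\item[($\mathrm{II}_j$)] $G_t\subset N_R(W_t)$, and any $x_0,\dots,x_j\in G_t$ have an $R$-relation at $t$.
\item[($\mathrm{III}_j$)] The system is of type $\mathrm{II}_j$, where $j\ge1$, and the relation can always be chosen with $\max_{i\ge1}|a_i|\ge\varepsilon$.
\end{enumerate}

By (A), if points of $N_r(W_t)$, where $r\ge R$, are moved by at most $r$, then an $r$-relation becomes a $Cr$-relation. In particular, $G^r$ has the same type as $G$ when regarded as a $Cr$-system.

Call a type \emph{colorable} if there is $C$ such that every $R$-system of that type has a coloring of mesh at most $CR$.

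\begin{lem}\label{l:easy}
Type $\mathrm{II}_0$ is colorable. If $\mathrm{II}_j$ is colorable, then so are $\mathrm I_j$ and $\mathrm{III}_{j+1}$.
\end{lem}

\begin{proof}
By (A), a system of type $\mathrm{II}_0$ lies in $N_{CR}(W_o)$. This proves the first assertion.

For a system of type $\mathrm I_j$, apply Lemma~\ref{l:cut} with $\Sigma=\Theta$. Each restriction lies within $CR$ of one block, and $G'$ is a $CR$-system of type $\mathrm{II}_j$.

For a system of type $\mathrm{III}_{j+1}$, choose $\Sigma$ by Lemma~\ref{l:greedy}. It suffices to show that $G^\rho|\Theta_s$ is a $CR$-system of type $\mathrm{II}_j$ when $o$ is replaced by $s$. At $t=s$ this is trivial.

For $t\ne s$, take $x_0\in A_{s,t}$ and any $x_1,\dots,x_{j+1}\in G^\rho_t$. They have a $CR$-relation with $b=\max_{i\ge1}|a_i|\ge\varepsilon$. By \eqref{e:order}, the three points $p_t$, $x_0^t$ and $w=p_t+\sum_{i\ge0}a_iv_t(x_i)$ lie within $CR$ of $W_s$. By (A), so does
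\[
p_t+\sum_{i\ge1}\frac{a_i}{b}v_t(x_i)=p_t+\frac1b(w-p_t)-\frac{a_0}b(x_0^t-p_t).
\]
This is the required relation.
\end{proof}

\subsection{The inductive step}
Points of comparable size tend to satisfy the condition of type $\mathrm{III}_j$. When the walls are distorted, however, distance does not measure the linear size of a vector. We measure size by contracting the vector, transporting it to an earlier wall, and expanding it there.

\begin{prop}\label{p:step}
Let $1\le j\le n-1$. If $\mathrm I_{j-1}$ and $\mathrm{III}_j$ are colorable, then so is $\mathrm{II}_j$.
\end{prop}

\begin{proof}
Let $G$ be an $R$-system of type $\mathrm{II}_j$. We will choose two constant multiples $r_1,r_2$ of $R$ and a constant $B$, in this order. Until they are chosen, the constants $C$ do not depend on them.

Construct $\Sigma$ by proceeding away from the root. If $s$ is the last chosen ancestor of $t$, put $t$ in $\Sigma$ exactly when every $j$-tuple in $A_{s,t}$ has a $BR$-relation at $t$. By \eqref{e:adh}, $G'$ is a $CBR$-system of type $\mathrm I_{j-1}$. By Lemma~\ref{l:cut}, it remains to color $S=G^\rho|\Theta_s$ for a fixed $s\in\Sigma$. This is an $R_1$-system of type $\mathrm{II}_j$, where $R_1=CR$.

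\smallskip
\emph{Contraction.} For $x\in S_t$ put $x_\lambda=p_t+\lambda v_t(x)$. We claim that there is $\lambda=\lambda(x,t)\in(0,1]$ such that
\begin{equation}\label{e:lam}
d(x_\lambda,W_s)\le CR,\qquad\text{and either }\lambda=1\text{ or }d(x_\lambda,W_o)\ge(B/C-1)R.
\end{equation}
For $t=s$ take $\lambda=1$. Otherwise there are $u_1,\dots,u_j\in A_{s,t}$ with no $BR$-relation. Take a $CR$-relation $(\lambda,a_1,\dots,a_j)$ among $x,u_1,\dots,u_j$. By (A) we may change all signs, so we assume that $\lambda\ge0$. Put $w=x_\lambda+\sum a_iv_t(u_i)$.

The points $w,p_t,u_i^t$ lie within $CR$ of $W_s$, and hence so does $x_\lambda$. If $\lambda<1$, then $\max|a_i|=1$, and therefore
\[
BR<d\bigl(p_t+(w-x_\lambda),W_o\bigr)\le C\bigl(R+d(x_\lambda,W_o)\bigr).
\]
For large $B$ this also excludes $\lambda=0$, which proves \eqref{e:lam}.

The vertices with $\lambda(x,t)=1$ for some $t$ lie in $N_{CR}(W_s)$. By Lemma~\ref{l:union} they can be colored last, so we delete them from $S$.

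\smallskip
\emph{Size.} By \eqref{e:order}, we can choose $p'_t\in W_s$ within $R$ of $p_t$. For $x\in S_t$, choose a vector $\xi=\xi(x,t)$ parallel to $W_s$ with $d(x_\lambda,p'_t+\lambda\xi)\le CR$. By (A),
\begin{equation}\label{e:trans}
d(x_\mu,p'_t+\mu\xi)\le CR\qquad(0\le\mu\le\lambda(x,t)).
\end{equation}

Let $K=W_s\cap N_{r_2}(W_o)$, where $r_2\ge2R$. It contains all points $p'_t$ and a neighborhood of $p_s$ in $W_s$. So the gauge $\|\cdot\|_K$ of the convex hull of $K-K$ is a finite seminorm. Define
\[
\sigma(x,t)=\|\xi(x,t)\|_K.
\]
If $\|u\|_K\le100$, then Carath\'eodory's theorem and (A) give $d(p'_t+u,W_o)\le Cr_2$. In view of \eqref{e:lam}, we can choose $B$, depending on $r_2/R$, so that
\begin{equation}\label{e:big}
\lambda(x,t)\,\sigma(x,t)\ge100.
\end{equation}

We show that the size varies slowly. Let $t'\preceq t$, $x\in S_t$, $y\in S_{t'}$ and $d(x,y)\le r_1$, where $r_1\ge R_1$. Put $\xi=\xi(x,t)$, $\xi'=\xi(y,t')$ and $\mu=\min\{\lambda(x,t),\lambda(y,t')\}$. Choose $q\in W_{t'}$ within $R$ of $p_t$. By (A), the point $x_\mu$ lies within $Cr_1$ of
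\[
(1-\mu)q+\mu y^{t'}=y_\mu+(1-\mu)(q-p_{t'}).
\]
By \eqref{e:trans} and (A), the points $p'_t+\mu\xi$ and $p'_{t'}+\mu\xi'+(1-\mu)(p'_t-p'_{t'})$ of $W_s$ are therefore at most $Cr_1$ apart. Their difference is
\[
u=\mu(\xi-\xi')+\mu(p'_t-p'_{t'}).
\]
If $r_2/r_1$ is a sufficiently large constant, (A) gives $p_s+u\in K$. Hence $\mu\|\xi-\xi'\|_K\le2$. By \eqref{e:big}, the sizes $\sigma(x,t)$ and $\sigma(y,t')$ differ by a factor of at most $50/49$.

Now suppose that $x,y$ lie in a connected subgraph of $S$ of diameter at most $r_1$. Compare each of them with a vertex of this subgraph in the least bag that meets it. We obtain
\begin{equation}\label{e:slow}
\sigma(x,t)\le\tfrac98\,\sigma(y,t')\qquad\text{whenever }x\in S_t,\ y\in S_{t'}.
\end{equation}

\smallskip
\emph{Shells.} Put $\sigma(x)=\sigma(x,t)$ for the least $t$ with $x\in S_t$. Let $Z_i=\{x\mid2^i\le\sigma(x)<2^{i+1}\}$, and let $S(i)$ be the restriction of $S$ to $Z_{i-1}\cup Z_i\cup Z_{i+1}$. We claim that $S(i)$ is an $R_1$-system of type $\mathrm{III}_j$.

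Take $x_0,\dots,x_j$ in its bag at $t$, and an $R_1$-relation $(a_l)$ among them. Write $\xi_l=\xi(x_l,t)$ and $\sigma_l=\|\xi_l\|_K$. By \eqref{e:slow}, $\max_l\sigma_l\le11\sigma_0$. Put $\mu=\min_l\lambda(x_l,t)$.

The point $p_t+\mu\sum a_lv_t(x_l)$ lies within $CR$ of $W_o$. By \eqref{e:trans} and (A), it also lies within $CR$ of $p'_t+\mu\sum a_l\xi_l$. For $r_2$ large the latter point belongs to $K$, so $\|\sum a_l\xi_l\|_K\le1/\mu$. If $|a_l|<\varepsilon$ for all $l\ge1$, then $|a_0|=1$, and \eqref{e:big} gives
\[
\sigma_0\le\Bigl(j\varepsilon+\frac1{100}\Bigr)\max_l\sigma_l\le\frac{22}{100}\sigma_0.
\]
This contradiction proves the claim.

Let $C_3$ be the coloring constant of type $\mathrm{III}_j$, and set $r_1=(C_3+2)R_1$. This choice is independent of $r_2$ and $B$, so all three parameters are now fixed.

Color each odd shell $Z_i$ with mesh at most $C_3R_1$. By \eqref{e:slow}, no edge joins two different odd shells. A linking path starting in an even shell $Z_i$ has diameter at most $r_1$, so it stays in $S(i)$ and ends in $Z_i$. Its ends are adjacent in $S(i)^{r_1}$, which is a $CR$-system of type $\mathrm{III}_j$. Use a coloring of this system on $Z_i$, and apply Lemma~\ref{l:union}.
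\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:comb}}

\begin{proof}[Proof of Theorem~\ref{t:comb}]
By Lemma~\ref{l:easy} and Proposition~\ref{p:step}, induction on $j$ shows that type $\mathrm I_{n-1}$ is colorable.

The graph $G=X[R]$ is an $R$-system over $T$, with bags $N_R(X_t)$. Choose $\Sigma$ by Lemma~\ref{l:greedy}. Point each $G^\rho|\Theta_s$ by taking $o=s$, any $p_s\in W_s$, and $p_t=x^t$ with $x\in A_{s,t}$ for $t\ne s$. Any $n$ vectors parallel to a wall are linearly dependent, so this is a $CR$-system of type $\mathrm I_{n-1}$. Lemma~\ref{l:cut} now gives an $(n+1)$-coloring of $X[R]$ of mesh at most $CR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:affine}, the model has an affine splitting with walls of dimension $n-1$. Its blocks lie within $1/2$ of chambers, and there are finitely many orbits of chambers. By Proposition~\ref{p:block}, the blocks have $\lasdim\le n$ uniformly. Theorem~\ref{t:comb} gives $\lasdim\pi_1(M)\le n$.

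The asymptotic dimension of a group with a finite classifying space is at least its cohomological dimension \cite{Dr2}. Since the model covers a closed aspherical $n$-manifold, $\lasdim\pi_1(M)\ge\asdim\pi_1(M)\ge n$.
\end{proof}

\section{Applications and examples}

\begin{proof}[Proof of Corollary~\ref{c:an}]
A compact Riemannian $n$-manifold has Assouad--Nagata dimension $n$ \cite{LS}, and its coverings at small scales lift to $\widetilde M$. Theorem~\ref{t:main} handles the large scales, so $\andim\widetilde M=n$. By \cite[Theorem~1.3]{LS}, every space of Assouad--Nagata dimension at most $n$ has the asserted embeddings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ab}]
Realize the graph of groups by flat tori and collars attached by linear maps. The chambers of the universal cover are Euclidean spaces. On their spaces of translations, take the largest family $\nu$ that satisfies (i) and $|\nu(\iota u)-\nu(\iota'u)|\le1$ for the two attaching maps $\iota,\iota'$ of each edge. As before, $\nu(\lambda u)\le\nu(u)$ for $\lambda\in[0,1]$.

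The displacement of a broken path is now the sum of its jumps and the displacements of its arcs. So the proof of Lemma~\ref{l:nu} gives $d(x,y)\le C\nu(y-x)$ and $\nu(y-x)\le C(d(x,y)+1)$ for any two points of a chamber. This gives (A) within one block, and then for all walls as in Proposition~\ref{p:affine}. Lemma~\ref{l:convex} bounds the dimension of the blocks by $n$, and Theorem~\ref{t:comb} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}{\rm(a)}]
We use the cube argument of Brodskiy, Dydak and Lang \cite{BDL}. Partition the positive integers into consecutive intervals $I_k$ of length $k^2$, and write each as a $k\times k$ array, row by row. Let $s(i)=i+1$. Let $t$ be the successor map of the order on $\Z$ obtained by reading each $I_k$ column by column instead. Both permutations are single infinite cycles.

Put $L=\bigoplus_\Z\Z/2$. The groups $L\rtimes\langle s\rangle$ and $L\rtimes\langle t\rangle$ are isomorphic to $(\Z/2)\wr\Z$, which has $\lasdim=1$ \cite{BDL}. Their amalgam over $L$ is $G=L\rtimes F(s,t)$. It is generated by $s$, $t$ and the lamp at $0$.

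Choose $g\in F(s,t)$ with $g(0)\in I_k$. Every point of $I_k$ has the form $w(g(0))$ for a word $w$ of length at most $2k$. Consequently, the word metric $d_k$ for the generating set consisting of $s$, $t$ and the lamp at $g(0)$ satisfies
\[
h\le d_k\le(4k+1)h
\]
on the configurations supported in $I_k$, where $h$ is the Hamming distance.

To obtain this estimate in one fixed word metric, we need the arrays to be near $0$. We therefore modify $t$. Let $a_k$ be the first point of $I_k$, and let $b_k$ be its last point, for $k\ge2$. Choose as the new $t$ the successor map of the following order on $\Z$: first $\dots,a_4,a_3,a_2,0$, and then all the other integers in an order of type $\mathbb N$ in which each set $I_k\setminus\{a_k\}$ occurs consecutively, read column by column and ending at $b_k$. This $t$ is again a single infinite cycle, so the description of $G$ as an amalgam is unchanged. We use this $t$ from now on.

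Starting at $0$, we reach $a_k$ in $k-1$ steps of $t^{-1}$, and the top of any other column of $I_k$ in at most $k-1$ steps of $s$. We then descend that column in at most $k-1$ steps of $t$. The first column is one step of $s^{-1}$ from the second. So every point of $I_k$ is within $3k$ steps of $0$. Hence the word metric $d$ for $s$, $t$ and the lamp at $0$ satisfies
\[
h\le d\le(6k+1)h
\]
on the configurations supported in $I_k$.

Fix $n$ and put $q=\lfloor k^2/(n+1)\rfloor$. This Hamming cube contains the grid $\{0,\dots,q\}^{n+1}$ with its $\ell^1$ metric. By the Hex theorem \cite{Ga}, every $(n+1)$-coloring of the grid has a monochromatic chain joining opposite faces, with steps of $\ell^\infty$-length $1$. In $G$ this chain has steps at most $(n+1)(6k+1)$ and diameter at least $q$. The ratio of the diameter to the step length is unbounded as $k\to\infty$. So $\lasdim G>n$ for every $n$.
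\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}{\rm(b)}]
We use the shift graphs of Erd\H{o}s and Hajnal. Given $k$, choose $N$ by Ramsey's theorem so that every $k$-coloring of the $2k$-subsets of $\{1,\dots,N\}$ is constant on the $2k$-subsets of some $4k$-set.

The vertices of a metric graph $\Gamma_k$ are the sequences $a=(a_1<\dots<a_{2k})$ in $\{1,\dots,N\}$. Join $a$ by a unit edge to each of its shifts $(a_2,\dots,a_{2k+1})$. Put $B_t=\{a\mid a_k\le t<a_{k+1}\}$. For each $t$ and distinct $a,b\in B_t$, add an edge whose length is the least $r\le k$ such that $a,b$ agree in positions $r+1,\dots,2k-r$.

The connected graph $\Gamma_k$ splits over a path, with the nonempty sets $B_t$ as walls. The block at $t$ consists of $B_{t-1}\cup B_t$, the edges added for $B_t$, and the shift edges with $a_{k+1}=t$.

Along an edge path of length $r<k$ starting at $a$, the entries $a_{r+1},\dots,a_{2k-r}$ survive as a consecutive string. If both ends lie in $B_t$, this string has the same position at both ends, since it contains the two consecutive entries on either side of $t+\frac12$. So the added edges realize the distances in $B_t$, and $B_t$ is ultrametric. The walls therefore have $\lasdim\le0$ uniformly.

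At scale $R$, the points of a block outside the $R$-neighborhood of its vertices form intervals that are more than $R$ apart. Color these first with two colors, and then apply Lemma~\ref{l:union} twice. This shows that the blocks have $\lasdim\le1$ uniformly.

On the other hand, every $k$-coloring of $\Gamma_k$ has a monochromatic sequence of $2k$ successive shifts. Its ends have no common entry, so they are at least $k$ apart. Identify a vertex in the last block of $\Gamma_k$ with a vertex in the first block of $\Gamma_{k+1}$, for every $k$. The resulting space has all the required properties.
\end{proof}

The edge group in Theorem~\ref{t:ex}(a) is infinitely generated. We do not know whether there is an example with finitely generated edge groups and undistorted vertex groups.

\end{document}
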